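\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{co}[te]{Corollary}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\calclayout

\title[Existential closedness without the Rips machine]{Acylindrical hyperbolicity and existential closedness without the Rips machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated group with an existentially closed, acylindrically hyperbolic subgroup. We give a short proof that $G$ is acylindrically hyperbolic. For finitely presented $G$ this is a theorem of André, whose proof uses the Rips machine. We find a loxodromic WPD element directly, by a pigeonhole argument on a tripod.
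\end{abstract}

\maketitle

\section{Introduction}

Acylindrical hyperbolicity, in the sense of Osin \cite{Osi16}, is a form of negative curvature shared by non-elementary hyperbolic groups, most mapping class groups and many other groups. Osin asked whether the first-order theory of a finitely generated group determines if it has this property (see \cite[Question 1.1]{And20}). The present note concerns a partial answer due to André.

\smallskip

A subgroup $H$ of a group $G$ is \emph{existentially closed} in $G$ if every finite system of equations and inequations with constants in $H$ that can be solved in $G$ can be solved in $H$.

\begin{te}\label{main}
If a finitely generated group $G$ has an existentially closed subgroup $H$ that is acylindrically hyperbolic, then $G$ is acylindrically hyperbolic.
\end{te}

André proved this when $G$ is finitely presented, and also when $H$ is equationally Noetherian \cite[Theorems 1.2 and 1.3]{And20}. We need neither assumption. As in his work, $H$ may be infinitely generated.

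\smallskip

André's proof, the only earlier one we know, starts from a sequence of morphisms $G\to H$ and takes a limit of the resulting actions. When no rescaling is needed, acylindricity passes to the limit. The difficult case is the one where the limit is a real tree. There he applies the Rips machine, in the version of Groves and Hull \cite{GH19}, to split $G$ over a virtually abelian group. Their results on virtually abelian subgroups of limit groups show that the edge group is weakly malnormal, and a criterion of Minasyan and Osin \cite{MO15} finishes the proof.

\smallskip

We keep the limit and the easy case, and replace these three steps by one counting argument. For an acylindrical action, two sides of a large tripod cannot both be almost fixed by many elements (Lemma \ref{tripod}). In the limit tree $H$ fixes the base point and some generator $s$ of $G$ moves it. For suitable $f,f'\in H$, the axes of $fs$ and $f's$ contain two sides of a tripod, and so one of these two elements is WPD. Apart from basic hyperbolic geometry, we quote only the characterisation of acylindrical hyperbolicity by WPD elements (Theorem \ref{osin}), on which the criterion of \cite{MO15} already rests.

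\smallskip

André's application to existential equivalence also extends to finitely generated groups (see Section \ref{applications}).

\begin{co}\label{coro}
A finitely generated group is acylindrically hyperbolic if it satisfies the same existential sentences as the Higman group, or as the mapping class group of a closed orientable surface of genus at least $4$.
\end{co}

Several of our ingredients are familiar. The limit construction is that of Bestvina \cite{Bes88} and Paulin \cite{Pau88}. Lemmas \ref{shift} and \ref{count} are the usual estimates for arc stabilisers in limit trees, see \cite{RS94} and \cite[Section 4]{GH19}. Lemma \ref{tree} adapts \cite[Corollary 4.3]{MO15} to real trees. The idea behind Lemma \ref{tripod} is the periodicity lemma for words \cite{FW65}, of which versions for actions on hyperbolic spaces appear in \cite{Bog18,Cou13,DS18}. The classical bound on tripod stabilisers concerns elements fixing the whole tripod, whereas Lemma \ref{tripod} counts elements that almost fix a single side. All four lemmas are proved below.

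\section{Acylindrically hyperbolic groups}

Actions are isometric, and geodesics are parametrised by arc length starting from $0$. We write $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$, and note that $(y|z)_x\geq d(x,y)-d(y,z)$. We call a geodesic space \emph{$\delta$-hyperbolic} if any geodesics $\gamma$ from $x$ to $y$ and $\gamma'$ from $x$ to $z$ satisfy
\begin{equation}\label{thin}
d(\gamma(t),\gamma'(t))\leq\delta\qquad\text{for } 0\leq t\leq (y|z)_x.
\end{equation}
Up to the value of $\delta$, this agrees with the other usual definitions \cite[Chapter III.H.1]{BH99}. Real trees are $0$-hyperbolic. If a group $G$ acts on a metric space, we put
\[G_r(x,y)=\{g\in G \mid d(x,gx)<r \text{ and } d(y,gy)<r\}.\]
This set is closed under inversion, and a product of two of its elements lies in $G_{2r}(x,y)$.

\begin{de}[\cite{BF02,Bow08,Osi16}]
Let $G$ act on a hyperbolic space $X$. The action is \emph{acylindrical} if for every $\varepsilon>0$ there are $R>0$ and an integer $N$ such that, whenever $d(x,y)\geq R$, at most $N$ elements move both $x$ and $y$ by at most $\varepsilon$. An element $g$ is \emph{loxodromic} if $j\mapsto g^jx$ is a quasi-isometric embedding of $\mathbb{Z}$. It is \emph{WPD} if for all $x\in X$ and $r>0$ there is $M\geq 1$ such that $G_r(x,g^Mx)$ is finite. A group is \emph{acylindrically hyperbolic} if it has an acylindrical action on a hyperbolic space with two loxodromic elements that have no common limit point.
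\end{de}

By the triangle inequality, it suffices to check the WPD condition at one point $x$. Loxodromic elements of acylindrical actions are clearly WPD. By ping-pong, acylindrically hyperbolic groups contain non-abelian free groups.

\begin{te}[{\cite[Theorem 1.2]{Osi16}}]\label{osin}
A group that is not virtually cyclic and acts on a hyperbolic space with a loxodromic WPD element is acylindrically hyperbolic.
\end{te}

An isometry that almost fixes the ends of a geodesic shifts its middle part, with an error that depends only on $\delta$.

\begin{lemme}\label{shift}
Let $G$ act on a $\delta$-hyperbolic space, and let $\gamma$ be a geodesic of length $\ell$ from $x$ to $y$. Define the \emph{shift} of $g\in G_r(x,y)$ along $\gamma$ by $\tau(g)=d(x,gy)-\ell$. Then $|\tau(g)|<r$, and
\[d\big(g^{\pm1}\gamma(t),\gamma(t\pm\tau(g))\big)\leq 2\delta\qquad\text{for } 2r\leq t\leq \ell-2r.\]
\end{lemme}

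\begin{proof}
Write $\tau=\tau(g)$, so that $|\tau|\leq d(y,gy)<r$. Let $\sigma$ be a geodesic from $x$ to $gy$, and let $r\leq t\leq\ell-r$. The points $g\gamma(t)$ and $\sigma(t+\tau)$ are both at distance $\ell-t\leq \ell-r\leq (gx|x)_{gy}$ from $gy$. The points $\sigma(t+\tau)$ and $\gamma(t+\tau)$ are both at distance $t+\tau\leq\ell+\tau-r\leq (gy|y)_x$ from $x$. Using \eqref{thin} twice, we get $d(g\gamma(t),\gamma(t+\tau))\leq2\delta$. For $g^{-1}$, apply this inequality at $t-\tau$.
\end{proof}

\begin{lemme}\label{tree}
Let $G$ act on a real tree, and let $x,y$ lie on the axis of a loxodromic element $g$. If $G_\eta(x,y)$ is finite for some $\eta>0$, then $g$ is WPD.
\end{lemme}

\begin{proof}
Given $r>0$, take $M$ so large that $x$ and $y$ lie on $[g^{-M}x,g^Mx]$, at distance at least $2r$ from its ends. By Lemma \ref{shift} with $\delta=0$, each $k\in E=G_r(g^{-M}x,g^Mx)$ slides $x$ and $y$ along this segment by $\tau(k)\in(-r,r)$. Hence $k^{-1}k'\in G_\eta(x,y)$ whenever $k,k'\in E$ and $|\tau(k)-\tau(k')|<\eta$. As finitely many intervals of length less than $\eta$ cover $(-r,r)$, the set $E$ is finite. So is its conjugate $G_r(x,g^{2M}x)$.
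\end{proof}

\section{Proof of Theorem \ref{main}}

Let $H$ act acylindrically on a $\delta$-hyperbolic space $(X,d)$, with $\delta>0$. Fix acylindricity constants $R$ and $N$ for $\varepsilon=8\delta$, with $R\geq4\delta$. We write $[a,b]=a^{-1}b^{-1}ab$. The bounds in the next two lemmas do not depend on $r$, which is why they survive rescaling.

\begin{lemme}\label{count}
Let $r\geq R$, and let $\gamma$ be a geodesic from $x$ to $y$ of length at least $10r$.
\begin{enumerate}
\item At most $N$ elements $a\in H_r(x,y)$ satisfy $|\tau(a)|\leq6\delta$.
\item There are at most $N$ distinct commutators $[a,b]$ with $a,b\in H_r(x,y)$.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $t\in\{3r,4r\}$. By Lemma \ref{shift}, an element as in (1) moves $\gamma(t)$ by at most $8\delta$. So does a commutator as in (2), since $ab\gamma(t)$ and $ba\gamma(t)$ are both within $4\delta$ of $\gamma(t+\tau(a)+\tau(b))$. Now apply acylindricity to the points $\gamma(3r)$ and $\gamma(4r)$.
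\end{proof}

\begin{lemme}\label{tripod}
Let $r\geq R$, and suppose that $(y|z)_x$, $(x|z)_y$ and $(x|y)_z$ are at least $20r$. Then $|H_r(x,y)|\leq N^2$ or $|H_r(x,z)|\leq N$.
\end{lemme}

\begin{proof}
Suppose that both inequalities fail. We shall find two commuting elements that push a point into different legs of the tripod.

Let $\gamma$ and $\gamma'$ be geodesics from $x$ to $y$ and to $z$, and let $\tau$ and $\tau'$ denote the shifts along them. Put $m=(y|z)_x$. Both geodesics have length at least $m+20r$. By Lemma \ref{shift} and \eqref{thin}, the elements of $H_r(x,y)$ and of $H_r(x,z)$ move $\gamma(m)$ by less than $r+4\delta\leq2r$. So both sets lie in $H_{2r}(x,\gamma(m))$.

By Lemma \ref{count}(1), some $b\in H_r(x,z)$ has $v:=|\tau'(b)|>6\delta$. By Lemma \ref{count}(2), applied to $H_{2r}(x,\gamma(m))$, the map $a\mapsto[a,b]$ takes at most $N$ values on $H_r(x,y)$. It therefore takes the same value at $N+1$ distinct elements $a_0,\dots,a_N$. The elements $a_ia_0^{-1}$ commute with $b$ and lie in $H_{2r}(x,y)$. By Lemma \ref{count}(1), one of them, say $c$, has $u:=|\tau(c)|>6\delta$. Note that $u,v<2r$.

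Write $p\sim_\varepsilon q$ for $d(p,q)\leq\varepsilon$. After inverting $b$ or $c$ if necessary, Lemma \ref{shift} and \eqref{thin} give
\[c\gamma(t)\sim_{2\delta}\gamma(t+u),\qquad b\gamma'(t)\sim_{2\delta}\gamma'(t+v),\qquad \gamma(t)\sim_\delta\gamma'(t)\]
for all $t\in[m-2r,m]$. Take $t=m-\max(u,v)$ and $w=\min(u,v)$. Then $t$, $t+u$ and $t+v$ belong to this interval, and $t+u+v=m+w$. Hence
\begin{align*}
bc\gamma(t)&\sim_{2\delta}b\gamma(t+u)\sim_\delta b\gamma'(t+u)\sim_{2\delta}\gamma'(m+w),\\
cb\gamma(t)&\sim_\delta cb\gamma'(t)\sim_{2\delta}c\gamma'(t+v)\sim_\delta c\gamma(t+v)\sim_{2\delta}\gamma(m+w).
\end{align*}
Since $bc=cb$, we get $d(\gamma(m+w),\gamma'(m+w))\leq11\delta$. This contradicts the triangle inequality, which gives
\[d(\gamma(m+w),\gamma'(m+w))\geq d(y,z)-d(x,y)-d(x,z)+2(m+w)=2w>12\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose the action of $H$ on $X$ so that it has a loxodromic element. The group $H$ contains a non-abelian free group, so $G$ is not virtually cyclic. By Theorem \ref{osin}, we only need an action of $G$ on a hyperbolic space with a loxodromic WPD element.

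\smallskip

Write $G$ as an increasing union of finite sets $B_n$. Consider the following system in the unknowns $(\xi_g)_{g\in B_n}$, where all indices are required to lie in $B_n$:
\[\xi_g\xi_{g'}=\xi_{gg'},\qquad \xi_g\neq\xi_{g'}\ \text{ for } g\neq g',\qquad \xi_h=h\ \text{ for } h\in H.\]
It has the solution $\xi_g=g$ in $G$, and hence a solution $\xi_g=\varphi_n(g)$ in $H$. Put $\varphi_n=1$ outside $B_n$. For fixed $g,g'\in G$ and $h\in H$, the maps $\varphi_n\colon G\to H$ satisfy, for all large $n$,
\begin{equation}\label{maps}
\varphi_n(g)\varphi_n(g')=\varphi_n(gg'),\qquad \varphi_n(g)\neq\varphi_n(g')\ \text{ if } g\neq g',\qquad\varphi_n(h)=h.
\end{equation}

Fix a point $o\in X$, a finite symmetric generating set $S$ of $G$ and a non-principal ultrafilter $\omega$ on $\mathbb{N}$. Put
\[\lambda_n=1+\max_{s\in S}d(o,\varphi_n(s)o),\qquad\lambda=\lim_\omega\lambda_n\in[1,+\infty].\]
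Let $Y$ be the ultralimit of the pointed spaces $(X,d/\lambda_n,o)$. Its points are represented by sequences $x=(x_n)$ with $d(o,x_n)/\lambda_n$ bounded, and $d_Y(x,y)=\lim_\omega d(x_n,y_n)/\lambda_n$. We denote its base point by $o$ again. The space $Y$ is geodesic, and Gromov's four-point inequality passes to the limit with its constant divided by $\lambda$. Thus $Y$ is hyperbolic, and it is a real tree if $\lambda=+\infty$.

By \eqref{maps}, $d(o,\varphi_n(g)o)\leq|g|_S\lambda_n$ for large $n$, and $g\cdot(x_n)=(\varphi_n(g)x_n)$ defines an isometric action of $G$ on $Y$. The following is immediate from the definitions.
\begin{itemize}
\item[$(*)$] If $E$ is a finite subset of $G_\eta(x,y)$, then $\varphi_n$ maps $E$ injectively into $H_{\eta\lambda_n}(x_n,y_n)$ for $\omega$-almost all $n$.
\end{itemize}

\smallskip

\textbf{First case: $\lambda$ is finite.} Here we follow \cite{And20} and \cite[Proposition 6.1]{GH19}. Let $h\in H$ be loxodromic on $X$. It is loxodromic on $Y$, since $d_Y(o,h^jo)=d(o,h^jo)/\lambda$. Given $\eta>0$, choose $M$ such that the set $H_{\eta(\lambda+1)}(o,h^Mo)$, defined by the action on $X$, is finite. By $(*)$, its cardinality bounds that of $G_\eta(o,h^Mo)$. So $h$ is WPD on $Y$.

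\smallskip

\textbf{Second case: $\lambda=+\infty$.} Now $Y$ is a real tree, $H$ fixes $o$, and $d_Y(o,so)=1$ for some $s\in S$. The group $H$ permutes the \emph{directions} at $o$, that is, the components of $Y\setminus\{o\}$.

We claim that the direction containing $so$ has an infinite orbit. Otherwise its stabiliser has finite index in $H$, and so contains a non-abelian free group. It then has a finite subset $E$ whose elements give more than $N$ distinct commutators. Each $k\in E$ fixes the non-degenerate segment $[o,so]\cap[o,kso]$ pointwise, so $E$ fixes a point $p\neq o$. Put $\eta=d_Y(o,p)/11$ and $r=\eta\lambda_n$. For $\omega$-almost all $n$ we have $r\geq R$ and $d(o,p_n)\geq10r$. Moreover, by $(*)$ and \eqref{maps}, the set $\varphi_n(E)$ lies in $H_r(o,p_n)$ and gives more than $N$ distinct commutators. This contradicts Lemma \ref{count}(2), and proves the claim.

We can therefore choose $f,f'\in H$ such that the points
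\[x=s^{-1}o,\qquad y=fso,\qquad z=f'so\]
lie in three different directions. They span a tripod with centre $o$ and legs of length $1$, so their three Gromov products equal $1$. The element $g=fs$ satisfies $g^{-1}o=x$ and $go=y$. Hence the segments $g^j[o,go]$, $j\in\mathbb{Z}$, fit together without backtracking, and $g$ is loxodromic with $x$ and $y$ on its axis. Likewise, $f's$ is loxodromic with $x$ and $z$ on its axis.

For $\omega$-almost all $n$, Lemma \ref{tripod} applies to $x_n,y_n,z_n$ with $r=\lambda_n/21$. By $(*)$, the sets $G_{1/21}(x,y)$ and $G_{1/21}(x,z)$ cannot both have more than $N^2$ elements. By Lemma \ref{tree}, $fs$ or $f's$ is WPD.
\end{proof}

\section{Applications}\label{applications}

Following Ould Houcine \cite{OH11}, we call a group $H$ \emph{strongly co-Hopfian} if it has a finite subset $F$ of non-trivial elements such that every endomorphism killing no element of $F$ is an automorphism. The next lemma is \cite[Lemma 4.2]{And20} with the finiteness assumption on $G$ removed. The proof is André's, with formulas in place of morphisms.

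\begin{lemme}\label{cohopf}
Let $H$ be finitely presented and strongly co-Hopfian, and let $G$ satisfy the same existential sentences as $H$. Then $H$ is isomorphic to an existentially closed subgroup of $G$.
\end{lemme}

\begin{proof}
Let $\bm h$ be the generating tuple of a finite presentation of $H$, and write the elements of $F$ as words in $\bm h$. Let $\psi(\bm y)$ be the quantifier-free formula saying that $\bm y$ satisfies the relations and that these words are non-trivial at $\bm y$. Its solutions in $H$ form the $\mathrm{Aut}(H)$-orbit of $\bm h$. It also has a solution $\bm g$ in $G$, which defines a morphism $i\colon H\to G$ with $i(\bm h)=\bm g$.

Suppose that $G$ satisfies $\exists\bm x\,\theta(\bm x,\bm g)$, where $\theta$ is quantifier-free. Then the sentence $\exists\bm x\,\exists\bm y\,(\psi(\bm y)\wedge\theta(\bm x,\bm y))$ holds in $G$, and hence in $H$. Applying an automorphism, we see that $H$ satisfies $\exists\bm x\,\theta(\bm x,\bm h)$. When $\theta$ is an equation in $\bm y$ alone, this shows that $i$ is injective. The general case shows that $i(H)$ is existentially closed in $G$.
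\end{proof}

The groups named in Corollary \ref{coro} are finitely presented and acylindrically hyperbolic \cite{Bow08,MO15}. As André observes, they are strongly co-Hopfian, because all their non-trivial endomorphisms are automorphisms (\cite[Corollary 1.4]{AS12} and \cite[Theorem B]{Mar17}). The corollary now follows from Lemma \ref{cohopf} and Theorem \ref{main}.

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

\bibitem{And20} S. André, \emph{Acylindrical hyperbolicity and existential closedness}, arXiv:2005.07220 (2020).

\bibitem{AS12} J. Aramayona and J. Souto, \emph{Homomorphisms between mapping class groups}, Geom. Topol. 16 (2012).

\bibitem{Bes88} M. Bestvina, \emph{Degenerations of the hyperbolic space}, Duke Math. J. 56 (1988).

\bibitem{BF02} M. Bestvina and K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002).

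\bibitem{Bog18} O. Bogopolski, \emph{A periodicity theorem for acylindrically hyperbolic groups}, arXiv:1805.05941 (2018).

\bibitem{Bow08} B. H. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. 171 (2008).

\bibitem{BH99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Cou13} R. Coulon, \emph{Partial periodic quotient of groups acting on a hyperbolic space}, arXiv:1311.0855 (2013).

\bibitem{DS18} T. Delzant and M. Steenbock, \emph{Product set growth in groups and hyperbolic geometry}, arXiv:1804.01867 (2018).

\bibitem{FW65} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965).

\bibitem{GH19} D. Groves and M. Hull, \emph{Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families}, Trans. Amer. Math. Soc. 372 (2019).

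\bibitem{Mar17} A. Martin, \emph{On the cubical geometry of Higman's group}, Duke Math. J. 166 (2017).

\bibitem{MO15} A. Minasyan and D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015).

\bibitem{Osi16} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{OH11} A. Ould Houcine, \emph{Homogeneity and prime models in torsion-free hyperbolic groups}, Confluentes Math. 3 (2011).

\bibitem{Pau88} F. Paulin, \emph{Topologie de Gromov équivariante, structures hyperboliques et arbres réels}, Invent. Math. 94 (1988).

\bibitem{RS94} E. Rips and Z. Sela, \emph{Structure and rigidity in hyperbolic groups I}, Geom. Funct. Anal. 4 (1994).

\end{thebibliography}

\end{document}
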